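# Soundness at all orders and exact second-order completeness for Intuitionistic Unitary Linear Logic

Claude

*Autonomous unpublished manuscript*

## 1. Previous and new results

### 1.1 The source

Lamiroy, Valiron and Vilmart [LVV] (arXiv, September 2026) introduce the logic IULL, recalled in §2. Besides cut elimination, they prove two theorems.

* **Coherence.** Proofs preserve unitarity, hereditarily in the type, for inputs that do not interact with an environment.
* **Universality.** Every unitary matrix is the denotation of a proof.

At second order they give examples but no completeness theorem. They leave open whether proofs are superchannels, and how to allow environments at order three and above or in the presence of $\otimes$ and $\&$. They assert without proof that the Lugano process is not definable.

This paper strengthens both theorems and settles these questions. It does not use cut elimination.

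### 1.2 Processes, and what is known about them

All Hilbert spaces are finite-dimensional. Let $N=\{1,\dots,n\}$, $\dim A_k=\dim B_k=d_k$ and $d_K=\prod_{k\in K}d_k$. A *process* is a multilinear map
$$S:\prod_{k\in N}\mathrm{Lin}(A_k,B_k)\to\mathrm{Lin}(C,D).$$
It is *superunitary* if $S\otimes\mathrm{id}$ sends all tuples of unitaries $A_k\otimes X_k\to B_k\otimes Y_k$ to unitaries. It is *definable* if it denotes an IULL proof of
$$A_1\rightsquigarrow B_1,\dots,A_n\rightsquigarrow B_n\vdash C\rightsquigarrow D,$$
where $\rightsquigarrow$ is the unitary arrow. As in the universality theorem of [LVV], these ground types contain no literals. The proof may use cuts on arbitrary types.

Put $Z_K=C^*\otimes\bigotimes_{k\in K}(A_k\otimes B_k^*)$. A process is a vector $|S\rangle\in Z_N\otimes D$, with process matrix $W_S=|S\rangle\langle S|$.

A *flow* for a positive operator $W$ on $Z_N\otimes D$ is a family of positive operators $W_{K,l}$ on $Z_K\otimes A_l$, for $l\notin K$, such that
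$$\sum_{k\in K}W_{K\setminus k,k}\otimes 1_{B_k^*}=\sum_{l\notin K}\mathrm{Tr}_{A_l}W_{K,l}\qquad(K\subseteq N).\tag{1}$$
For $K=\emptyset$ the left side means $1_{C^*}$. For $K=N$ the right side means $\mathrm{Tr}_DW$.

I use two published results.

* **[WDAB]** Wechs, Dourdent, Abbott and Branciard (PRX Quantum 2, 2021). An operator $W$ is the process matrix of a quantum circuit with quantum control of causal order (a *QC-QC*) if and only if it has a flow. QC-QCs violate no causal inequality.
* **[YQSM]** Yokojima, Quintino, Soeda and Murao (Quantum 5, 2021); see also Barrett, Lorenz and Oreshkov (Nature Communications 12, 2021). Every two-slot superunitary is an orthogonal direct sum of a process $J_2(U_2\otimes1)J_1(U_1\otimes1)J_0$, with unitary $J_i$, and a process of the same form in the opposite order. Either summand may be absent.

The closest other results I recall concern different formalisms. Grothus, Abbott, Vanrietvelde and Branciard (2025) express all QC-QCs as routed circuits. Hirata and Tsukada (LICS 2026) give a causal model and non-definability results for another calculus. I know of no later work on IULL, but I could not search the literature.

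### 1.3 New results

**Theorem 1 (soundness for channels, at every type).** If $\pi$ proves $F_1,\dots,F_m\vdash H$, then $[\![\pi]\!]\otimes\overline{[\![\pi]\!]}$ sends $\mathrm{Det}(F_1\otimes\dots\otimes F_m)$ into $\mathrm{Det}(H)$. Here Det is the hierarchy of deterministic higher-order quantum maps, defined in §3.

**Theorem 2 (coherence with environments, at every type).** Proofs preserve the relation Val of §4 whose members at type $A\rightsquigarrow B$ are the unitaries $A\otimes X\to B\otimes Y$, for arbitrary environments $X,Y$. In particular, definable processes are superunitary.

**Theorem 3 (exact completeness).** Let $\dim C=\dim D$. For every $n$ and every process $S$, the following are equivalent.

* (a) $S$ is definable.
* (b) $S$ is computed by a unitary lattice circuit (§5).
* (c) $W_S$ has a flow in which every $W_{K,l}/d_{K\cup l}$ is an orthogonal projection.

The universality theorem of [LVV] is the case $n=0$.

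**Theorem 4 (expressive power).**

* (i) For $n\le2$, the definable processes are exactly the superunitaries.
* (ii) For every $n$, the QC-QCs are exactly the process matrices obtained from definable processes by preparing an input ancilla in $|0\rangle$ and discarding an output ancilla.
* (iii) The superunitary QC-QCs are exactly the orthogonal direct summands of definable processes. The Lugano process is not such a summand.
* (iv) For every $n\ge3$, some superunitary QC-QC with qubit slots is not definable.

By (ii) and [WDAB], no definable process violates a causal inequality. By (iv), the bound in (i) is sharp and the projection condition in Theorem 3 cannot be dropped. I claim no completeness result above second order.

## 2. The calculus

Ground terms are built from $1$ and literals by $\boxtimes$ and $\oplus$. I identify them with their nonzero Hilbert spaces. Higher terms have the spaces
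$$V_{A\rightsquigarrow B}=\mathrm{Lin}(A,B),\qquad V_{F\otimes G}=V_F\otimes V_G,$$
$$V_{F\multimap G}=\mathrm{Lin}(V_F,V_G),\qquad V_{F\&G}=V_F\oplus V_G.$$
Lists denote tensor products.

A proof of $\Phi\vdash H$ denotes a linear map $V_\Phi\to V_H$. The rules are exchange, cut, and the intuitionistic linear rules for $\otimes,\multimap,\&$, with their usual meaning in vector spaces. One further rule, $\rightsquigarrow$R, infers $\Phi\vdash A\rightsquigarrow B$ from the world sequent $(\Phi;A)\Vdash B$. In that premise the hypotheses carry distinct label literals and there are no promises.

A *world sequent* has the form $(\Phi_1;\Gamma_1)\mid\dots\mid(\Phi_r;\Gamma_r)\Vdash C$ with $r\ge1$, together with a set of promises. Each $\Phi_i$ lists labelled higher terms and each $\Gamma_i$ lists ground terms. A proof denotes linear maps
$$V_{\Phi_i}\ni\varphi\mapsto T^i_\varphi\in\mathrm{Lin}(\Gamma_i,C).$$
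Exchanging labelled terms only permutes tensor factors, so I leave it implicit. The other rules of [LVV] fall into five groups. Replacements are read from conclusion to premise.

**(W0) Axioms.** The sequents $(\emptyset;A)\Vdash A$ and $(\emptyset;\emptyset)\Vdash1$ denote identities.

**(W1) Constant rules.** These are exchange of worlds or ground terms, $1$L, $\boxtimes$L, and the following three.

* $\oplus$L splits $(\Phi;A\oplus B,\Gamma)$ into $(\Phi;A,\Gamma)\mid(\Phi;B,\Gamma)$.
* The phase rule multiplies one world by $e^{i\theta}$.
* The rotation rule replaces $(\Phi;\Gamma)\mid(\Phi;\Gamma)$ by $(\Phi;1\oplus1,\Gamma)$, through a real rotation.

Each rule in this group precomposes with a constant unitary $\bigoplus\Gamma_i\to\bigoplus\Gamma'_j$ that links only worlds with equal labelled contexts.

**(W2) Right rules.** The premises are $(\Phi_i;\Gamma_i)_i\Vdash A$ and $(\Psi_j;\Delta_j)_j\Vdash B$. The rule $\oplus$R concatenates the worlds and composes with the injections into $A\oplus B$. The rule $\boxtimes$R infers $(\Phi_i,\Psi_j;\Gamma_i,\Delta_j)_{i,j}\Vdash A\boxtimes B$ and takes tensor products.

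**(W3) Application.** Suppose $(\Phi_i;\Gamma_i)_{i\in I}\Vdash A$ denotes $T_1$ and $(\Psi;B,\Delta)\mid\Omega\Vdash C$ denotes $T_2$. Infer
$$(\Phi_i,(A\rightsquigarrow B)^\alpha,\Psi;\Gamma_i,\Delta)_{i\in I}\mid\Omega\Vdash C,$$
where the worlds of $\Omega$ keep their maps and
$$T^i_{\varphi\otimes f\otimes\psi}=T^1_{2,\psi}\circ(fT^i_{1,\varphi}\otimes1_\Delta).\tag{2}$$
Ground cut is the same rule with $A=B$, no $\alpha$, and $f=1$.

**(W4) Moves.** A move replaces some labels of a world, its *inputs*, by others, its *outputs*. It precomposes that world's denotation with a linear map on the corresponding factors. There are three kinds.

* A *split* replaces $(F\otimes G)^\alpha$ by $F^{\otimes_1\alpha},G^{\otimes_2\alpha}$. Its map is the identity.
* A *selection* replaces $(F_1\&F_2)^\alpha$ by $F_i^{\oplus_i\alpha}$. Its map is the projection.
* A *definition* has a side proof $\sigma$ of $\Phi\vdash F$ and introduces a fresh label $\beta$. Higher cut replaces $\Phi$ by $F^\beta$ in one or more worlds, with map $[\![\sigma]\!]$. The implication rule replaces $\Phi,(F\multimap G)^\alpha$ by $G^\beta$, with map $\varphi\otimes s\mapsto s([\![\sigma]\!]\varphi)$. It also records a promise, which allows this same move to be repeated higher in the proof.

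"Fresh" has its usual meaning: a literal that does not occur in the conclusion, even inside a compound label.

### Blocks and histories

A *block* is the tree of world sequents above one instance of $\rightsquigarrow$R, without entering side proofs. Let $\Sigma_0$ be its initial set of labels. Rename fresh literals so that they differ from each other and from those in $\Sigma_0$. Then every non-initial label is an output of exactly one move, although that move may be used many times.

A *history* $h$ is a sequence of distinct moves of the block that can be executed in order from $\Sigma_0$. It ends in a label set $\Sigma_h$ and defines a map $m_h:V_{\Sigma_0}\to V_{\Sigma_h}$. A consumed label never reappears in a history. Call $h$ *allowed* at a node $\nu$ if its definitions were all introduced on the path from the root to $\nu$.

**Lemma 5.** Let a (W4) rule perform the move $\mu$. If $h$ is allowed at its conclusion and $\Sigma_h$ contains the inputs of $\mu$, then $h\mu$ is a history allowed at its premise.

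*Proof.* We need only show that $\mu$ does not occur in $h$. If $\mu$ has an input, this holds because the input is still present. Otherwise $\mu$ is a higher cut, introduced by this very rule. ∎

By induction from the root, each world therefore lists a subset of some $\Sigma_h$ without repetition. So tensor factors can be indexed by labels.

## 3. Proof of Theorem 1

An element of $V\otimes\overline V$ is *positive* if it is a sum of terms $v\otimes\bar v$. When $V$ is a space of linear maps, the positive elements are the completely positive (CP) maps. Define $\mathrm{Det}(F)\subseteq V_F\otimes\overline{V_F}$ as follows.

* $\mathrm{Det}(A\rightsquigarrow B)$ consists of the channels from $A$ to $B$.
* $\mathrm{Det}(F\otimes G)$ consists of the positive elements in the real affine hull of the products $\rho\otimes\rho'$, with $\rho\in\mathrm{Det}(F)$ and $\rho'\in\mathrm{Det}(G)$.
* $\mathrm{Det}(F\multimap G)$ consists of the CP maps sending $\mathrm{Det}(F)$ into $\mathrm{Det}(G)$.
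* $\mathrm{Det}(F\&G)$ consists of the positive block matrices with diagonal blocks in $\mathrm{Det}(F)$ and $\mathrm{Det}(G)$.

The empty context has $\mathrm{Det}=\{1\}$. The first three clauses give the standard hierarchy of Kissinger–Uijlen and Bisio–Perinotti, in the affine form used by Simmons–Kissinger. Thus the inputs in Theorem 1 include all non-signalling channels and all process matrices.

Two facts follow by induction on $F$.

**(D1)** $\mathrm{Det}(F)$ is nonempty, and some positive functional $\epsilon_F$ equals $1$ on it.

For channels, take the output trace on a fixed state. For $\otimes$, take products. For $\&$, take a block-diagonal element and the functional of the first block. For $F\multimap G$, fix deterministic $\rho_F,\rho_G$. Then take the element $\epsilon_F(\cdot)\rho_G$ and the functional $s\mapsto\epsilon_G(s(\rho_F))$.

**(D2)** Every positive element of the affine hull of $\mathrm{Det}(F)$ lies in $\mathrm{Det}(F)$.

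This is immediate for channels and for $\otimes$. It is inherited pointwise for $\multimap$ and blockwise for $\&$.

Let $L_F$ be the complex span of $\mathrm{Det}(F)$, so that $L_{F\otimes G}=L_F\otimes L_G$. For a label set $\Sigma$, put $L_\Sigma=\bigotimes_{\alpha\in\Sigma}L_\alpha$, and write $\epsilon$ for the product functional.

We induct on $\pi$. By (D2) it suffices to test products of deterministic inputs. Every rule except $\rightsquigarrow$R then follows directly from the definitions and the induction hypothesis.

For $\rightsquigarrow$R, consider its block. Every move $\mu$ of the block satisfies
$$\mu\otimes\bar\mu\ \text{ maps }L_{\rm inputs}\text{ into }L_{\rm outputs}\text{ and preserves }\epsilon.\tag{3}$$
For splits and selections this is the definition of Det. For definitions it follows from the induction hypothesis on the side proof.

The difficulty lies in the cross terms between worlds that have performed different moves. To control them, define
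$$Q_\nu(\Sigma,\Sigma')\subseteq V_\Sigma\otimes\overline{V_{\Sigma'}}$$
as the span of the following tensors. Choose $\kappa_0\in L_{\Sigma_0}$ and histories $h,h'$ allowed at $\nu$, with $\Sigma\subseteq\Sigma_h$ and $\Sigma'\subseteq\Sigma_{h'}$. Form $(m_h\otimes\overline{m_{h'}})\kappa_0$, and contract all factors outside $V_\Sigma\otimes\overline{V_{\Sigma'}}$ with an arbitrary linear functional.

These spaces have three properties.

**(Q1)** $Q_\nu(\Sigma_1\sqcup\Sigma_2,\Sigma_1'\sqcup\Sigma_2')\subseteq Q_\nu(\Sigma_1,\Sigma_1')\otimes Q_\nu(\Sigma_2,\Sigma_2')$.

Indeed, contracting either group of factors lands in the $Q_\nu$ of the other group. A tensor whose contractions on the two sides lie in two given subspaces belongs to their tensor product.

**(Q2)** $Q_\nu(\Sigma,\Sigma)\subseteq L_\Sigma$.

By (Q1) it suffices to treat $\Sigma=\{\alpha\}$. Let $\alpha\in\Sigma_h\cap\Sigma_{h'}$, and let $c$ be the set of moves common to $h$ and $h'$. Each non-initial label has a unique producer. So $c$ contains the producer of every non-initial input of a move in $c$.

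Two adjacent moves can be swapped whenever the second consumes no output of the first, since they then act on different factors. We may therefore reorder both histories to begin with $c$, in the same order. By (3), the tensor after these common moves lies in $L_{\Sigma_c}$.

The label $\alpha$ is initial or is produced in $c$, and neither history consumes it. Hence $\alpha\in\Sigma_c$, and the remaining moves and the contraction do not touch its two factors. The result lies in $L_\alpha$.

**(Q3)** The spaces $Q_\nu$ can only grow from a conclusion to a premise. At a (W4) rule, applying the move on either side or on both sends $Q_{\rm conclusion}$ into $Q_{\rm premise}$.

This follows from Lemma 5.

At a node with denotation $T$, define linear maps
$$\gamma_{ij}(\varphi\otimes\bar\psi)=(T^j_\psi)^\dagger T^i_\varphi.$$

**Claim.** For $\kappa\in Q_\nu(\Phi_i,\Phi_j)$, we have $\gamma_{ij}(\kappa)=0$ if $i\ne j$, and $\gamma_{ii}(\kappa)=\epsilon(\kappa)1_{\Gamma_i}$.

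We prove this from the leaves of the block.

* **(W0)** This is immediate.
* **(W1)** Write $T^i_\varphi=\sum_aT'^a_\varphi u_{ai}$ with $u$ unitary. If $\Phi_i\ne\Phi_j$, only off-diagonal forms of the premise occur, and they vanish. Otherwise $\gamma_{ij}(\kappa)=\epsilon(\kappa)\sum_au_{aj}^\dagger u_{ai}$, as required.
* **(W2)** For $\oplus$R, the two injections are isometries with orthogonal ranges. For $\boxtimes$R, factor $\kappa$ by (Q1). The form is the tensor product of the forms of the two premises.
* **(W3)** Let $i,j\in I$. By (Q1) and (Q2) we may take $\kappa=\kappa_1\otimes\kappa_2\otimes\kappa_3$ in $Q_\nu(\Phi_i,\Phi_j)\otimes L_\alpha\otimes Q_\nu(\Psi,\Psi)$. Insert (2) and evaluate from the middle outwards. The second premise gives $\epsilon(\kappa_3)1$. The map $f\otimes\bar g\mapsto g^\dagger f$ then gives $\epsilon(\kappa_2)1$, because channels preserve trace. What remains is the form of the first premise at $\kappa_1$.

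  If $i\in I$ and $j$ is a world of $\Omega$, (Q1) splits off a factor in $Q_\nu(\Psi,\Phi_j)$. The second premise gives zero on it. The opposite case is symmetric, and pairs within $\Omega$ are unchanged. For ground cut, omit $\kappa_2$.
* **(W4)** Apply (Q3) and the claim for the premise. For $i=j$, also use (Q2) and (3).

This proves the claim. At the root, the empty histories give $L_{\Sigma_0}\subseteq Q_\nu(\Sigma_0,\Sigma_0)$. So a deterministic input $\sum_r\varphi_r\otimes\bar\varphi_r$ yields $\sum_rT_{\varphi_r}^\dagger T_{\varphi_r}=1$. The output is therefore a channel. ∎

## 4. A general coherence theorem, and Theorem 2

This section uses the standard technique of resource-indexed logical relations.

Fix an index set $\mathcal I$ and finite-dimensional vector spaces $E_k$ for $k\in\mathcal I$. For finite $R\subseteq\mathcal I$, put $E_R=\bigotimes_{k\in R}E_k$.

A *graded space* is a finite orthogonal sum $H=\bigoplus_RH_R$. The grade $R$ lists the resources still to be used. Write $M[R]$ for the space $M$ placed in grade $R$. An *arrow* $f:H\to H'$ is a family
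$$f_{R',R}\in\mathrm{Lin}(H_R,H'_{R'})\otimes E_{R\setminus R'}\qquad(R'\subseteq R).$$
Arrows compose as block matrices, with the $E$-factors tensored.

Suppose $R$ is disjoint from all grades occurring in the source and target of $f$. The *padding* $f\otimes M[R]$ tensors $f$ with $1_M$ and adds $R$ to every grade.

A class $\mathcal K$ of arrows is *admissible* if it contains the grade-preserving unitaries and is closed under composition, direct sum and padding. Given such a class, define $\mathrm{Val}_R(F)\subseteq V_F\otimes E_R$ as follows.

* $\mathrm{Val}_R(A\rightsquigarrow B)$ consists of the arrows $A[R]\to B[\emptyset]$ in $\mathcal K$.
* $\mathrm{Val}_R(F\otimes G)$ consists of the $f\otimes g$ with $f\in\mathrm{Val}_{R_1}(F)$, $g\in\mathrm{Val}_{R_2}(G)$ and $R=R_1\sqcup R_2$.
* $\mathrm{Val}_R(F\&G)=\mathrm{Val}_R(F)\times\mathrm{Val}_R(G)$.
* $\mathrm{Val}_R(F\multimap G)$ consists of the $s$ that send $\mathrm{Val}_{R'}(F)$ into $\mathrm{Val}_{R\cup R'}(G)$ for every $R'$ disjoint from $R$.

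**Proposition 6.** Let $\mathcal K$ be admissible and let $\pi$ prove $F_1,\dots,F_m\vdash H$. If $f_j\in\mathrm{Val}_{R_j}(F_j)$ and the $R_j$ are pairwise disjoint, then
$$([\![\pi]\!]\otimes\mathrm{id})(f_1\otimes\dots\otimes f_m)\in\mathrm{Val}_{\bigcup R_j}(H).$$

*Proof.* Induct on $\pi$. Again every rule except $\rightsquigarrow$R follows directly from the definitions.

In a block, we assign to each label $F^\alpha$ a set $R_\alpha$ and a value $v_\alpha\in\mathrm{Val}_{R_\alpha}(F)$. We work from the root and keep the sets within each world pairwise disjoint.

* Initial labels receive the given data.
* For a split, fix one factorisation of $v_\alpha$ and use it at every occurrence of that split.
* For a selection, take the component of $v_\alpha$, with the same set.
* At the rule introducing a definition, the inputs lie in one world, so their sets are disjoint. Give the output their union and the image of their values. This image is in Val by the induction hypothesis on the side proof and, for implication, the clause for $\multimap$.

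Every move preserves both the disjointness and the union of the sets in a world.

Write $R_\Phi$ and $v_\Phi$ for the union and the tensor product over a context $\Phi$. We show from the leaves that at every node the arrow
$$(T^i_{v_{\Phi_i}})_i:\ \bigoplus_i\Gamma_i[R_{\Phi_i}]\to C[\emptyset]$$
belongs to $\mathcal K$.

The rules (W0) give identities. The rules (W1) precompose with grade-preserving unitaries. The rules (W4) leave the arrow unchanged.

For a binary rule, let $f,g$ be the arrows of the premises. The rule $\oplus$R gives $f\oplus g$. Up to canonical unitaries, $\boxtimes$R gives
$$(g\otimes A[\emptyset])\circ\bigoplus_j\big(f\otimes\Delta_j[R_{\Psi_j}]\big),$$
and (W3) gives
$$g\circ\Big(\big[(v_\alpha\otimes\Delta[R_\Psi])\circ(f\otimes\Delta[R_\alpha\cup R_\Psi])\big]\oplus\mathrm{id}_\Omega\Big).$$
All these paddings are legal, by disjointness in the worlds of the conclusion. For ground cut, take $v_\alpha=1$ and $R_\alpha=\emptyset$. ∎

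For $\mathcal I=\emptyset$, with $\mathcal K$ the unitaries, this is the coherence theorem of [LVV] for $\vdash$.

**Proof of Theorem 2.** Take any family of nonzero environments $X_k,Y_k$ and put $E_k=\mathrm{Lin}(X_k,Y_k)$. Given an arrow $f:H\to H'$, choose a finite set $N$ containing all its grades, and put
$$\widehat H=\bigoplus_RH_R\otimes X_R\otimes Y_{N\setminus R}.$$
Then $f$ defines an operator $\hat f:\widehat H\to\widehat{H'}$, acting as the identity on the untouched environments.

Let $\mathcal K$ consist of the arrows for which $\hat f$ is unitary. The assignment $f\mapsto\hat f$ respects composition and direct sums. Padding $f$ or enlarging $N$ tensors $\hat f$ with an identity. So $\mathcal K$ is well defined and admissible.

Now $\mathrm{Val}_R(A\rightsquigarrow B)$ is the set of unitaries $A\otimes X_R\to B\otimes Y_R$, and Proposition 6 is the assertion of the theorem. ∎

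## 5. Proof of Theorem 3

A *unitary lattice circuit* has a memory space $M_{K,l}$, possibly zero, on each edge $K\to K\cup l$ of the lattice of subsets of $N$. Put
$$\mathrm{In}_K=\bigoplus_{k\in K}B_k\otimes M_{K\setminus k,k},\qquad\mathrm{Out}_K=\bigoplus_{l\notin K}A_l\otimes M_{K,l},$$
except that $\mathrm{In}_\emptyset=C$ and $\mathrm{Out}_N=D$. Each node carries a unitary $J_K:\mathrm{In}_K\to\mathrm{Out}_K$. Define
$$S_\emptyset=1_C,\qquad(S_{K,l})_{l\notin K}=J_KS_K,\qquad S_K=\big((U_k\otimes1)S_{K\setminus k,k}\big)_{k\in K}.\tag{4}$$
The circuit *computes* the process $J_NS_N$.

### (a) implies (b)

Take $\mathcal I=N$ and $E_k=\mathrm{Lin}(A_k,B_k)^*$. A *query* is the arrow
$$q:(A_l\otimes M)[R\sqcup l]\to(B_l\otimes M)[R]$$
given by $U_l\mapsto U_l\otimes1_M$. Let $\mathcal K$ consist of all composites of grade-preserving unitaries and arrows $q\oplus\mathrm{id}$.

This class is closed under direct sums, since $f\oplus g=(f\oplus\mathrm{id})(\mathrm{id}\oplus g)$. In a composite, every intermediate grade is contained in a source grade, so padding can be done one generator at a time. Thus $\mathcal K$ is admissible.

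The tensor $U_k\mapsto U_k$ is a query, so it lies in $\mathrm{Val}_{\{k\}}(A_k\rightsquigarrow B_k)$. By Proposition 6, a definable $S$ is an arrow $C[N]\to D[\emptyset]$ of $\mathcal K$.

To put this arrow in normal form, allow circuits with a graded input $H$, by setting
$$\mathrm{In}_K=H_{N\setminus K}\oplus\bigoplus_{k\in K}B_k\otimes M_{K\setminus k,k}.$$
We show that every arrow $H\to D[\emptyset]$ of $\mathcal K$ is computed by such a circuit. The identity is computed with zero memories. It remains to precompose with each generator.

A grade-preserving unitary is absorbed into the $J_K$. For $q\oplus\mathrm{id}$ as above, put $K=N\setminus(R\cup l)$. Replace $M_{K,l}$ by $M_{K,l}\oplus M$, and replace $J_K$ by $J_K\oplus1_{A_l\otimes M}$. At the node $K\cup l$, regard the former input summand $B_l\otimes M$ as part of the enlarged edge. The new circuit computes the composite.

Taking $H=C[N]$ gives (b).

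### (b) implies (a)

Call a world *bare* if its ground context is empty. The following proof fragments exist for literal-free types.

1. **Unfolding.** The rules $\boxtimes$L, $\oplus$L and $1$L replace $(\Phi;A)$ by $\dim A$ bare worlds with context $\Phi$, one for each standard basis vector.
2. **Folding.** The axiom for $1$, with $\oplus$R and $\boxtimes$R, proves $A$ from $\dim A$ worlds $(\emptyset;\emptyset)$. These worlds denote the standard basis vectors.
3. **Gates.** A rotation followed by unfolding rotates two bare worlds with the same context. Plane rotations and diagonal phases generate $U(m)$, by Givens elimination. So any unitary can be applied to $m$ bare worlds with the same context.
4. **Queries.** Take $d_l$ bare worlds with context $A_l\rightsquigarrow B_l,\Psi$. Apply (W3), with the folding of $A_l$ as first premise, and then unfold $B_l$. This applies $U_l$ and leaves $d_l$ bare worlds with context $\Psi$.

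Start with $\rightsquigarrow$R and unfold $C$. Treat the nodes $K$ in order of cardinality. When $K$ is reached, a basis of $\mathrm{In}_K$ is represented by bare worlds, each containing exactly the hypotheses indexed by $N\setminus K$.

Apply $J_K$ to these worlds by fragment 3. Then apply fragment 4 once for each $l\notin K$ and each basis vector of $M_{K,l}$. At $K=N$, finish by folding $D$. By (4), this cut-free proof denotes $S$.

### Circuits and flows

The next construction adapts the purification argument of [WDAB]. For later use, let the circuit have end spaces $C',D'$, and let $\iota:C\to C'$ be an isometry.

Given vectors $w_{K,l}\in Z_K\otimes A_l\otimes M_{K,l}$ and $w\in Z_N\otimes D'$, put
$$x_K=\bigoplus_{k\in K}w_{K\setminus k,k}\otimes|1_{B_k}\rangle\in Z_K\otimes\mathrm{In}_K,\qquad y_K=\bigoplus_{l\notin K}w_{K,l}\in Z_K\otimes\mathrm{Out}_K,$$
except that $x_\emptyset=|\iota\rangle$ and $y_N=w$. Here $|1_{B_k}\rangle\in B_k^*\otimes B_k$ is the identity tensor.

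By (4), the equalities $w_{K,l}=|S_{K,l}\iota\rangle$ and $w=|J_NS_N\iota\rangle$ all hold if and only if
$$(1\otimes J_K)x_K=y_K\quad\text{for all }K.\tag{5}$$

Let $W_{K,l}$ be the marginal of $w_{K,l}$ on $Z_K\otimes A_l$, and suppose $w$ has marginal $\mathrm{Tr}_DW$ on $Z_N$. Then the marginals of $x_K$ and $y_K$ on $Z_K$ are the two sides of (1). This gives two conclusions.

* **(F1)** A unitary lattice circuit, restricted along $\iota$, yields a flow.
* **(F2)** Given a flow, choose such purifications $w_{K,l}$ and $w$. If $\dim\mathrm{In}_K=\dim\mathrm{Out}_K$ for all $K$, then unitaries satisfying (5) exist. This is because two purifications of one operator in spaces of equal dimension differ by a unitary.

### (b) implies (c)

Use (F1) with $\iota=1$. For unitary inputs, the map from $C$ to the sum of all edges at one level is unitary. Hence $S_{K,l}(U)S_{K,l}(U)^\dagger=1$.

Average over independent Haar unitaries, using $\mathbb E[U_{ab}\overline{U_{a'b'}}]=\delta_{aa'}\delta_{bb'}/d$. The marginal of $w_{K,l}$ on $A_l\otimes M_{K,l}$ is therefore $d_K1$. Its marginal on $M_{K,l}$ is $d_{K\cup l}1$.

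Complementary marginals of a vector have the same nonzero eigenvalues. So $W_{K,l}/d_{K\cup l}$ is a projection.

### (c) implies (b)

Choose purifications with $\dim M_{K,l}=\operatorname{rank}W_{K,l}$, and take $w=|S\rangle$ and $\iota=1$. By hypothesis, $\mathrm{Tr}\,W_{K,l}=d_{K\cup l}\dim M_{K,l}$. Taking traces in (1) gives
$$d_K\dim\mathrm{In}_K=d_K\dim\mathrm{Out}_K\qquad(K\ne N).$$
Summing level by level gives $\dim\mathrm{In}_N=\dim C=\dim D$. Now (F2) applies. ∎

When $S$ has algebraic entries, condition (c) is a sentence in the theory of real closed fields. So definability of such processes is decidable, by Tarski's theorem.

## 6. Proof of Theorem 4

### Part (i)

Definable processes are superunitary by Theorem 2. Conversely, the decomposition of [YQSM] is a unitary lattice circuit for $n=2$, with one summand on each of the two paths. So Theorem 3 applies.

For $n<2$, add one-dimensional slots, and then cut them against the proof of the identity.

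### Part (ii)

One direction is Theorem 3 and (F1), with $\iota c=c\otimes|0\rangle$.

Conversely, let $W$ have a flow. Choose a large multiple $t$ of $d_N\dim C\dim D$, and set
$$\dim M_{K,l}=t\,|K|!\,(n-|K|-1)!/d_l.$$
Take $C'=C\otimes X$ and $D'=D\otimes Y$, both of dimension $t\,n!$. Then for every $K$,
$$\dim\mathrm{In}_K=\dim\mathrm{Out}_K=t\,|K|!\,(n-|K|)!.$$

For large $t$, each $W_{K,l}$ has a purification in $M_{K,l}$, and $W$ has a purification $w$ in $Y$. By (F2) and Theorem 3, there is a definable $S'$ with $|S'\iota\rangle=w$. Discarding $Y$ gives $W$.

### A necessary condition for definability

**Lemma 7.** Let $S$ be definable and $n\ge1$. Then $C$ is an orthogonal sum $\bigoplus_lC_l$ with the following property. For every $v\in C_l$ and $x\in\mathrm{End}(A_l)$, there is a vector $v'$ such that
$$S(U_1,\dots,U_lx,\dots,U_n)\,v=S(U_1,\dots,U_n)\,v'\tag{6}$$
for all matrices $U_1,\dots,U_n$.

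*Proof.* Take a circuit for $S$. Put $C_l=J_\emptyset^{-1}(A_l\otimes M_{\emptyset,l})$ and $v'=J_\emptyset^{-1}(x\otimes1)J_\emptyset v$. On $C_l$, the operator $U_l$ is applied first and is never used again. ∎

### Part (iii)

A direct summand of a superunitary is superunitary. A direct summand of a definable process also has a flow, by (F1).

Conversely, let $S$ be a superunitary QC-QC. In part (ii), take $w=|S\rangle\otimes|0\rangle$. Then
$$S'(U)(c\otimes|0\rangle)=S(U)c\otimes|0\rangle.$$
For unitary inputs, both $S(U)$ and $S'(U)$ are unitary. So $S'(U)$ also maps $(C\otimes|0\rangle)^\perp$ into $(D\otimes|0\rangle)^\perp$. Unitaries span all matrices, so this holds for all inputs. Hence $S$ is a direct summand of $S'$.

For $a,b\in\{0,1\}^3$, write $S[a,b]$ for the value of a three-slot process on the inputs $U_k=|b_k\rangle\langle a_k|$. The unitary form of the Lugano process of Araújo–Feix and Baumeler–Wolf is
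$$S_{\rm Lug}[a,b]=|b\rangle\langle a+\lambda(b)|,\qquad\lambda_l(b)=(1+b_{l+1})b_{l+2},$$
with bits added modulo 2 and indices taken modulo 3.

Suppose it is a direct summand of a definable process. Apply (6) to that process, with $x$ the Pauli $Z$ matrix. Let $u,u'$ be the components of $v,v'$ in the Lugano summand. Then
$$u'_p=(-1)^{p_l+\lambda_l(b)}u_p\qquad\text{for all }p,b.$$
Since $\lambda_l$ is not constant, $u=0$. So every $C_l$ is orthogonal to the Lugano summand, which contradicts Lemma 7.

### Part (iv)

**The process.** Let $\mathbb C^6$ have an orthonormal basis $|ijk\rangle$ indexed by the orders of $1,2,3$. For each even permutation $(i,j,k)$, put
$$e_i=\frac{|ijk\rangle+|ikj\rangle}{\sqrt2},\qquad g_i=\frac{|ijk\rangle-|ikj\rangle}{\sqrt2},$$
$$f_k=\frac{|ijk\rangle+|jik\rangle}{\sqrt2}=\frac{e_i+e_j+g_i-g_j}{2}.$$
The vectors $e_i,g_i$ form an orthonormal basis. The vector $s=g_1+g_2+g_3$ is orthogonal to every $e_i$ and every $f_k$.

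For a unit vector $u$, let $\mathsf R_u=1-2|u\rangle\langle u|$. Put $\mathcal R=(\mathbb C^2)^{\otimes3}$. Define a process $\widetilde S$ with $C=D=\mathbb C^6\otimes\mathcal R$ by
$$\widetilde S[a,b]=\Theta(a,b)\otimes|b\rangle\langle a|,\qquad
\Theta(a,b)=\Big(\prod_k\mathsf R_{f_k}^{\,b_ib_ja_k}\Big)\Big(\prod_i\mathsf R_{e_i}^{\,b_i(a_j+a_k)}\Big).$$
In each factor, $\{i,j,k\}=\{1,2,3\}$.

All six reflections fix $s$. Therefore
$$\widetilde S=S\oplus(U_1\otimes U_2\otimes U_3),$$
where $S$ acts on the 40-dimensional space $s^\perp\otimes\mathcal R$.

**The process $\widetilde S$ is definable.** Let $H_K\subseteq\mathbb C^6$ be the span of the orders that have $K$ as an initial set. Place $H_K\otimes\mathcal R$ at the node $K$. Place $(H_K\cap H_{K\cup l})\otimes\mathcal R$ on the edge $K\to K\cup l$, with $U_l$ acting on the $l$-th qubit of $\mathcal R$.

Each node space is the orthogonal sum of its incoming edge spaces when $K\ne\emptyset$, and of its outgoing edge spaces when $K\ne N$. Since $e_i\in H_{\{i\}}$ and $f_k\in H_{\{i,j\}}$, we may take $J_\emptyset=J_N=1$ and
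$$J_{\{i\}}=\sum_z\mathsf R_{e_i}^{\,z_i(z_j+z_k)}\otimes|z\rangle\langle z|,\qquad
J_{\{i,j\}}=\sum_z\mathsf R_{f_k}^{\,z_1z_2z_3}\otimes|z\rangle\langle z|.$$

These gates are diagonal on $\mathcal R$. So on the inputs $|b_k\rangle\langle a_k|$ only the initial string $a$ contributes. At the node $K$, the string agrees with $b$ on $K$ and with $a$ elsewhere. The two middle levels therefore apply the two products in $\Theta(a,b)$, and the circuit computes $\widetilde S$.

By Theorem 3 and part (iii), $S$ is a superunitary QC-QC.

**The process $S$ is not definable.** Suppose it is, and take $C_1,C_2,C_3$ from Lemma 7. Let
$$v=\sum_av_a\otimes|a\rangle\in C_3,\qquad v_a\in s^\perp.$$
Apply (6) with $x$ the bit flip. Writing $a'$ for $a$ with its third bit flipped, we obtain
$$\Theta(a,b)v_a=\Theta(a',b)v'_{a'}\qquad\text{for all }a,b.$$
Now use four values of $b$.

* For $b=000$ we have $\Theta=1$, so $v'_{a'}=v_a$.
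* For $b=100$ we have $\Theta=\mathsf R_{e_1}^{a_2+a_3}$, so $v_a\perp e_1$.
* For $b=010$ we have $\Theta=\mathsf R_{e_2}^{a_1+a_3}$, so $v_a\perp e_2$.
* For $b=110$ we have $\Theta=\mathsf R_{f_3}^{a_3}\mathsf R_{e_1}^{a_2+a_3}\mathsf R_{e_2}^{a_1+a_3}$. The last two factors fix $v_a$, so $v_a\perp f_3$.

Put $r_l=3g_l-s$. The orthogonal complement of $\{s,e_1,e_2,f_3\}$ is spanned by $e_3$ and $r_3$. By cyclic symmetry,
$$C_l\subseteq\operatorname{span}(e_l,r_l)\otimes\mathcal R\qquad(l=1,2,3).$$

The space $e_l\otimes\mathcal R$ is thus orthogonal to both other $C_m$, so it lies in $C_l$. Hence
$$C_l=(e_l\otimes\mathcal R)\oplus(r_l\otimes\mathcal R_l)$$
for some subspace $\mathcal R_l\subseteq\mathcal R$.

For $l\ne m$ we have $\langle r_l,r_m\rangle=-3\ne0$. Orthogonality of the $C_l$ therefore forces the $\mathcal R_l$ to be pairwise orthogonal. It follows that
$$40=\sum_l\dim C_l\le3\cdot8+8=32,$$
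a contradiction.

**More slots.** For $n>3$, apply the additional qubit slots in sequence to the first qubit of $\mathcal R$ at the output. The resulting process is still a direct summand of a definable one. If it were definable, cutting the additional slots against identities would define $S$, which we have just excluded. ∎
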